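# Minimal volumes of log canonical pairs with prescribed geometric genus in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Liu determined the minimal volume of a log canonical surface with prescribed positive geometric genus and with boundary coefficients at least $c$. We prove a lower bound in every dimension $n$ which is sharp, for every $c$ and every geometric genus, when the canonical image has dimension $n-1$ or $n-2$. For $n=2$ it recovers Liu's theorem over $\mathbb C$. For $n=3$ it determines the minimal volume for every $p_g\ge2$. Without boundary, the threefold minima are $1/378$ for $p_g=2$, $1/84$ for $p_g=3$, and $(274p_g-584)/143^2$ for $p_g\geq4$. We also show that the minimal volume of a possibly non-normal stable surface with $p_g\ge 2$ is $1/21$.

## 1. Introduction

We work over $\mathbb C$. Let $(X,B)$ be a projective log canonical (lc) pair of dimension $n$ that is *of general type*, meaning that $K_X+B$ is big. Its geometric genus is $p_g(X,B)=h^0(X,K_X+\lfloor B\rfloor)$. If $p_g>0$, its *canonical dimension* is the dimension of the image of the map given by $|K_X+\lfloor B\rfloor|$. Write $x_+=\max\{x,0\}$.

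### Previous results

Suppose that the nonzero coefficients of $B$ are at least $c\in(0,1]$. For $n=2$, Liu [Liu, Theorem 1.1] found the minimal volume for each $p=p_g\geq1$, extending an inequality of Tsunoda and Zhang [TZ]. For $p\geq2$ it is
$$2(p-1)b-(p+1)b^2,\qquad b=\min\{c,\tfrac{p-1}{p+1}\}.\tag{1}$$
For $p=1$ it is $v_2(c)$, where
$$v_2(u)=\begin{cases}\frac1{42}u^2-\frac{13}{7}\left(u-\frac7{13}\right)_+^2&0\le u\le\frac6{11},\\[2pt] \frac1{143}&\frac6{11}\le u\le1.\end{cases}\tag{2}$$
J. Chen [Che] studied the next smallest volumes for $p_g\ge2$. Alexeev, Liu and Schütt [ALS] described the moduli of the minimizers with $p_g=1$.

In higher dimensions, Jiang, Liu and Zhao [JLZ] proved an inequality $\operatorname{vol}(K_X+B)\ge a_n(c)p_g-b_n(c)$ with $a_n(c)>0$. The best explicit version for lc threefolds that I know of is [Liu, Theorem 8.1]:
$$\operatorname{vol}(K_X+B)\ge\tfrac14v_2(c)\,p_g-c.\tag{3}$$
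For $B=0$ this reads $\operatorname{vol}(K_X)\ge p_g/572-1$.

Sharp results are known for varieties with canonical singularities and no boundary; see [CCJ, BDY] for threefolds and [CEW] for canonical dimension $n-1$. They do not apply to klt or lc varieties, whose volumes can be much smaller.

### New results

Let $d\geq0$ and $p\ge d+1$ be integers, with $p=1$ if $d=0$. Put $e=p-d$, and for $0\le u\le1$ define
$$\psi_{d,p}(u)=\begin{cases}1&d=0,\\ (e-(e+2)u)_+&d=1,\\ (1-(d+2)u)_+^{\,d}&d\ge2,\ e=1,\\ (1-(d+1)u)_+^{\,d-1}\,(e-(e+2d)u)&d\ge2,\ e\ge2.\end{cases}$$

The *standard* coefficients are $1$ and the numbers $1-1/m$ for integers $m\geq1$. Let $\mu_k$ be the minimal volume of a $k$-dimensional projective lc pair with standard coefficients and ample log canonical divisor. It exists and is positive by [HMX14, Theorem 1.3]. Put $v_1(u)=u$, define $v_2$ by (2), and put $v_r(u)=\mu_{r-1}\min\{u,\frac12\}^r$ for $r\ge3$. For $d<n$, set
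$$V(n,d,p,c)=\binom nd\int_0^c\psi_{d,p}(u)\,dv_{n-d}(u).$$

Finally, let $s_0=2$, $s_{i+1}=s_0\cdots s_i+1$ be Sylvester's sequence, and let $N_r=s_0\cdots s_r$.

**Theorem 1.** *Let $n\geq2$, $0\le d<n$, $r=n-d$ and $c\in(0,1]$, and let $p$ be as above.*

*(a) Let $(X,B)$ be an $n$-dimensional projective lc pair of general type, with geometric genus $p$, canonical dimension $d$, and nonzero coefficients at least $c$. Then*
$$\operatorname{vol}(K_X+B)\ge V(n,d,p,c).$$

*(b) If $r\le2$, equality is attained for every $p$ and $c$. For $c<1$ it is attained by a klt pair all of whose coefficients equal $c$. For $c=1$ it is attained by a klt variety with ample canonical divisor and $B=0$.*

*(c) For every $r$ there is a pair as in (a), with all coefficients equal to $c$, whose volume is*
$$N_r^{1-r}\binom nd\int_0^c\psi_{d,p}(u)\,d(u^r).$$

In the omitted case $d=n$, the degree of the canonical image gives the classical bound $\operatorname{vol}\ge p-n$.

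For $n=2$ we have $V(2,0,1,c)=v_2(c)$. Also $V(2,1,p,c)$ equals (1), which is at most $p-2$ when $p\ge3$. So the case $n=2$ is Liu's theorem over $\mathbb C$, and our proof does not assume it. The cases $n\geq3$ are new. In dimension three we obtain the following.

**Theorem 2.** *Let $\mathcal C\subset(0,1]$ be such that $\mathcal C\cup\{1\}$ has a minimum $c$, and let $p\geq2$. Put $b=\min\{c,\frac{p-1}{p+1},\frac6{11}\}$. The minimal volume of a projective lc threefold pair of general type, with coefficients in $\mathcal C$ and geometric genus $p$, is*
$$\frac{b^2}{42}\Big(3(p-1)-2b(p+1)\Big)-\frac{13}7\Big(b-\frac7{13}\Big)_+^2\Big(3(p-1)-\big(2b+\tfrac7{13}\big)(p+1)\Big).$$
*Every minimizer has canonical dimension one.*

The two most common cases are:

| Coefficients | $p=2$ | $p=3$ | $p\ge4$ | Previous bound (3) |
|---|---|---|---|---|
| $B$ zero or reduced | $\frac1{378}$ | $\frac1{84}$ | $\frac{274p-584}{20449}$ | $\frac p{572}-1$ |
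| standard | $\frac1{378}$ | $\frac1{84}$ | $\frac{p-2}{84}$ | $\frac p{672}-\frac12$ |

In particular, every projective lc threefold of general type satisfies the Noether inequality
$$\operatorname{vol}(K_X)\ge\frac{274\,p_g(X)-584}{143^2},$$
and equality occurs for every $p_g\geq4$. The value $1/378$ is attained by a general hypersurface $X_{126}\subset\mathbb P(1,1,18,42,63)$.

For $d\ge2$ and $c\geq1/3$, in particular for $B=0$, the sharp bounds of Theorem 1 evaluate to:

| | $p=d+1$ | $p\ge d+2$ |
|---|---|---|
| $d=n-1$ | $\frac1{n+1}$ | $\frac{(n+1)(p-d)-2}{n^2}$ |
| $d=n-2$ | $\frac1{42n^2}$ | $\frac{(n+1)(p-d)-4}{42(n-1)^3}$ |

The method also improves the inequality $K_X^2\geq p_g(X)/143$ of [Liu, Theorem 8.2] for *stable surfaces*, that is, connected projective semi-log canonical surfaces with $K_X$ ample.

**Theorem 3.** *Every stable surface with $p_g(X)\ge2$, and every non-normal stable surface, satisfies $K_X^2\ge p_g(X)/42$. The constant is optimal, and the minimal volume of a stable surface with $p_g\ge2$ is $1/21$.*

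### Scope

For $r\geq3$ we do not prove that Theorem 1(a) is sharp. Kollár's example of $r+1$ general hyperplanes in $\mathbb P^{r-1}$ with coefficients $1-1/s_i$ gives $\mu_{r-1}\le N_r^{1-r}$, and equality is conjectured; see [Kol94] and the introduction of [HMX13]. If it holds, then (c) shows that (a) is also sharp whenever $c\le\frac12$ or $d\ge2$. We do not treat $p_g=0$ or positive characteristic.

### Method

We truncate the fixed part of the canonical system at a variable level $u$. After a twist from the base of the canonical map, each truncation is a multiple of a relative log canonical divisor. Weak positivity therefore lifts its sections from the generic fibre. Summing over all levels gives the integral.

Several ideas come from earlier work. Positivity of direct images is a standard tool for canonical pencils in the work of Kollár and M. Chen. The summation is in the spirit of Xiao's filtration method. Bounding volumes by adjunction to a reduced boundary component goes back to [Kol94]. Our examples are families of the Sylvester Calabi–Yau hypersurfaces of [ETW]. The weights $(6,14,21)$ and $(11,26,39)$ are those found for the extremal surfaces in [ALS].

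## 2. Tools

We regard $H^0(D)$ as the space of rational functions $g$ with $\operatorname{div}g+D\ge0$, also when $D$ is an $\mathbb R$-divisor. For a surjective morphism $f$, a prime divisor is *$f$-exceptional* if its image has codimension at least two.

We use Kawamata–Viehweg vanishing, and the existence of lc models for lc surfaces of general type [Fuj12] and for klt pairs of general type [BCHM]. We also use the following results.

**(T1) Weak positivity** (Viehweg, Campana, Fujino; [Fuj17, Theorem 1.1]). Let $f:Y\to W$ be a surjective morphism of smooth projective varieties. Let $(Y,\Delta)$ be lc, and let $k$ be a positive integer with $k\Delta$ integral. Then $\mathcal E=f_*\mathcal O_Y(k(K_{Y/W}+\Delta))$ is weakly positive. Explicitly, let $W^\circ$ be the locus where $\mathcal E$ is locally free; its complement has codimension at least two. For every ample divisor $M$ and every integer $\alpha>0$, there is $\beta>0$ such that $S^{\alpha\beta}\mathcal E\otimes\mathcal O(\beta M)$ is generically generated by its sections over $W^\circ$.

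**(T2) Flattening** [Vie, Lemma 7.3]. A surjective morphism $Y_0\to W_0$ of smooth projective varieties has a birational model $f:Y\to W$, with $Y\to Y_0$ and $W\to W_0$ birational morphisms from smooth projective varieties, such that every $f$-exceptional divisor is exceptional over $Y_0$.

**(T3) Fujita approximation** [LM, Theorem 3.3]. Let $D$ be a big $\mathbb Q$-divisor on a smooth projective $r$-fold, and let $v<\operatorname{vol}(D)$. If $m_0$ is sufficiently large and divisible, then for all $j\gg0$ the image of $S^jH^0(m_0D)\to H^0(jm_0D)$ has dimension at least $v(jm_0)^r/r!$.

**(T4) Adjunction** [Kol13, §3.3 and §4.1]. Let $(X,\Delta)$ be lc with standard coefficients, and let $S$ be the normalization of a component of $\lfloor\Delta\rfloor$. Then $(K_X+\Delta)|_S\sim_{\mathbb Q}K_S+\mathrm{Diff}$, where $(S,\mathrm{Diff})$ is lc with standard coefficients. Suppose that $X$ is a surface and $\Delta$ is reduced. Then at a point where $\mathrm{Diff}$ has coefficient $1-1/m<1$, the pair is analytically the quotient of $(\mathbb C^2,\text{a line})$ by a cyclic group of order $m$ acting freely outside the origin.

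We combine (T4) with the following classical fact.

**(T5)** Suppose that $2g-2+\sum(1-1/m_j)>0$, where $g\geq0$ is an integer and $m_j\in\{2,3,\dots,\infty\}$. This number equals $1/42$ for $g=0$ and $(m_j)=(2,3,7)$, and is at least $1/24$ otherwise. It is at least $1/6$ if some $m_j=\infty$.

**(T6)** [FKL, Theorem A]. If $D$ is a big $\mathbb R$-divisor, $E\ge0$ and $\operatorname{vol}(D-E)=\operatorname{vol}(D)$, then $H^0(m(D-E))=H^0(mD)$ for all $m>0$.

## 3. The estimate on the fibre

Let $\Gamma=\sum\Gamma_i$ be a reduced divisor, and let $A=\sum a_i\Gamma_i$ with integers $a_i\ge0$. For $0<u\le1$ define the truncation
$$A^{(u)}=\sum_{a_i=1}u\,\Gamma_i+\sum_{a_i\ge2}\min\{ua_i,\ a_i-1\}\,\Gamma_i .$$
Comparing coefficients gives
$$u(A-\Gamma)\le A^{(u)}\le uA,\qquad A^{(u)}=uA\quad\text{for }u\le\tfrac12,\tag{4}$$
$$\tfrac u{u'}A^{(u')}\le A^{(u)}\le A^{(u')}\quad\text{for }u\le u'.\tag{5}$$

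**Proposition 4.** *Let $F$ be a smooth projective variety of dimension $r\geq1$, and let $\Gamma$ be a reduced simple normal crossing (snc) divisor. Let $A\sim K_F+\Gamma$ be a big effective integral divisor supported on $\Gamma$. Then $\operatorname{vol}(A^{(u)})\ge v_r(u)$ for $0<u\le1$.*

*Proof.* Choose the canonical divisor $K_F=A-\Gamma$. If $r=1$, then $A\neq0$ and every nonzero coefficient of $A^{(u)}$ is at least $u$, which proves the claim.

**The case $r\ge3$.** By (4) and (5) it suffices to show that $\operatorname{vol}(A)\ge\mu_{r-1}$. Let $\Gamma'$ be the sum of the $\Gamma_i$ with $a_i=0$. For a positive integer $k$ put
$$\Delta_k=\Gamma-\tfrac1k\Gamma',\qquad A_k=K_F+\Delta_k=A-\tfrac1k\Gamma'.$$
Fix $k_0$ such that $A_{k_0}$ is big, and let $k>k_0$.

For small rational $t>0$ the pair $(F,\Delta_k-tA_k)$ is klt, and its log canonical divisor is the big divisor $(1-t)A_k$. Its lc model $\bar F$ exists, and by this proportionality it is also the lc model of $(F,\Delta_k)$.

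Denote push-forwards to $\bar F$ by bars. Since $\bar A\geq\bar A_k$ and $\bar A_k$ is ample, $\bar A\ne0$. Every component of $\bar A$ has coefficient one in $\bar\Delta_k$, so (T4) gives $\bar A_k^{r-1}\cdot\bar A\ge\mu_{r-1}$. We have $A_k=(1-\frac{k_0}k)A+\frac{k_0}kA_{k_0}$, and $A_{k_0}$ is $\mathbb Q$-linearly equivalent to an effective divisor. Hence
$$\operatorname{vol}(A)\ge\bar A_k^{\,r}\ge(1-\tfrac{k_0}k)\,\mu_{r-1}.$$
Now let $k\to\infty$.

**The case $r=2$.** By (5) and (2) it suffices to treat $\frac7{13}\le u\le\frac6{11}$. If $\operatorname{vol}(A)\ge1/24$, then
$$\operatorname{vol}(A^{(u)})\ge\operatorname{vol}(A/2)\ge\tfrac1{96}>v_2(u).$$
So assume $\operatorname{vol}(A)<1/24$.

*Step 1: the lc model.* Let $\phi:F\to\bar F$ be the lc model of $(F,\Gamma)$. Then $\bar A=K_{\bar F}+\bar\Gamma$ is ample, $A\ge\phi^*\bar A$, and
$$\operatorname{vol}(A)=\sum a_i\,(K_{\bar F}+\bar\Gamma)\cdot\bar\Gamma_i .$$
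By (T4) and (T5), and because $2/42>1/24$, the divisor $\bar A$ is a single reduced rational curve $C$ whose different has type $(2,3,7)$.

By (T4), $C$ is smooth and meets no other component of $\bar\Gamma$. Since $C$ is ample, $\bar\Gamma=C$. Therefore $K_{\bar F}=0$. The three cyclic quotient singularities on $C$ are then Gorenstein, so they are Du Val points of types $\mathsf A_1,\mathsf A_2,\mathsf A_6$.

The morphism $\phi$ factors through the minimal resolution $T\to\bar F$. The reduced preimage $G\subset T$ of $C$ is an snc tree of $(-2)$-curves. It consists of a central curve and three arms, of lengths $1$, $2$ and $6$. The divisor $K_T$ is zero near $G$.

*Step 2: a nef divisor.* Define $Q\le uG$ by giving the central curve coefficient $u$, and giving the arms, read outwards, the coefficients
$$\left(\tfrac u2\right),\qquad\left(\tfrac{2u}3,\tfrac u3\right),\qquad\left(\tfrac6{13},\tfrac5{13},\dots,\tfrac1{13}\right).$$
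Let $\rho:T'\to T$ be the blow-up of the point where the central curve meets the long arm. Let $E$ be the exceptional curve, let $Q'$ be the strict transform of $Q$, and put $P=E+Q'$.

The intersection number of $P$ with $E$ is $u-\frac7{13}$. With the central curve it is $1-\frac{11}6u$. With every other component of $P$ it is $0$. So $P$ is nef and
$$P^2=u-\tfrac7{13}+u\left(1-\tfrac{11}6u\right)=v_2(u).$$
Since $u+\frac6{13}\ge1$, we have $P\le\rho^*Q\le u\rho^*G$. The multiplicity of $Q'$ at any point is at most $\max\{\frac{5u}3,\frac{11}{13}\}<1$. So $(T',Q')$ is canonical [KM, Theorem 4.5].

*Step 3: comparison.* We claim that for every prime divisor $\Theta\subset F$, the number $\operatorname{ord}_\Theta P$ is at most the coefficient of $\Theta$ in $A^{(u)}$.

If $\Theta$ does not map into $G$, then $\operatorname{ord}_\Theta P=0$. Otherwise $\Theta$ is a component of $\phi^*C\le A$, and hence of $\Gamma$. Its coefficient $a$ in $A=K_F+\Gamma$ is then its log discrepancy with respect to $(T,0)$. Since $(T,G)$ is lc,
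$$\operatorname{ord}_\Theta P\le u\operatorname{ord}_\Theta G\le ua.$$
If $a\ge2$, then $\Theta$ is either $E$ or exceptional over $T'$. In both cases its discrepancy with respect to $(T',Q')$ is nonnegative. Since $K_{T'}+Q'=P$ near $\rho^{-1}(G)$, this discrepancy equals $a-1-\operatorname{ord}_\Theta P$. The claim follows.

The claim gives $H^0(T',mP)\subset H^0(F,mA^{(u)})$ for all $m>0$. Hence $\operatorname{vol}(A^{(u)})\ge P^2=v_2(u)$. ∎

## 4. The estimate on the base

**Proposition 5.** *Let $W$ be a smooth projective variety of dimension $d\ge1$. Let $H$ be a big, base point free divisor with $h^0(H)=p$, and put $L=H-K_W$. Then*
$$\operatorname{vol}(H-uL)\ge\psi_{d,p}(u)\qquad(0\le u\le1).$$
*For each $p\geq d+1$ there is such a pair $(W,H)$, with $W$ toric and $L$ base point free, for which equality holds for all $u$.*

*Proof.* Put $e=p-d$. By continuity we may assume that $u$ is rational. If $d=1$, the inequality follows from $\deg H\ge e$ and $\deg K_W\ge-2$.

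Let $d\geq2$ and $e=1$. By vanishing, $h^0(K_W+jH)$ agrees for $j\geq1$ with a polynomial in $j$ of degree $d$. It is therefore nonzero for some $1\le j\le d+1$, and so $|K_W+(d+1)H|\neq\emptyset$. The inequality follows from
$$H-uL=(1-(d+2)u)H+u(K_W+(d+1)H).$$

Now let $d,e\ge2$. Put $J=K_W+dH$ and $\lambda=1-(d+1)u$, so that $H-uL=\lambda H+uJ$. We may assume $\lambda>0$. Cutting by general members of $|H|$ gives smooth irreducible varieties $W=W_d\supset\dots\supset W_1$ with $\dim W_k=k$. For $i,j\ge0$, let $\tau_k(i,j)$ be the rank of the restriction map from $H^0(W,iH+jJ)$ to $W_k$.

For $k\ge2$, the kernel of $H^0(W_k,H)\to H^0(W_{k-1},H)$ has dimension one. Hence $\tau_1(1,0)\geq e+1$, and $\deg H|_{W_1}\ge e$.

Next, $J|_{W_k}\sim K_{W_k}+kH|_{W_k}$, and $H^1(W_k,K_{W_k}+(k-1)H)=0$ for $k\ge2$. So all sections of $J|_{W_1}$ lift to $W$, and
$$\tau_1(0,1)=h^0(W_1,K_{W_1}+H)\ge e-1.$$

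Nonzero finite-dimensional spaces $U,U'$ of rational functions on a curve satisfy $\dim UU'\ge\dim U+\dim U'-1$, as one sees from their orders at a point. Thus $\tau_1(i,j)\ge ie+j(e-2)$.

Multiplication by the equation of $W_{k-1}$ gives $\tau_k(i,j)\ge\tau_{k-1}(i,j)+\tau_k(i-1,j)$ for $i\geq1$. Clearly also $\tau_k(0,j)\ge\tau_{k-1}(0,j)$. By induction,
$$h^0(W,iH+jJ)\ge e\binom{i+d-1}{d}+j(e-2)\binom{i+d-1}{d-1}.$$
Taking $(i,j)=(m\lambda,mu)$ and letting $m\to\infty$ gives
$$\operatorname{vol}(H-uL)\ge e\lambda^d+d(e-2)u\lambda^{d-1}=\psi_{d,p}(u).$$

*Equality.* For $d=1$ take $(\mathbb P^1,\mathcal O(e))$. For $e=1$ take $(\mathbb P^d,\mathcal O(1))$. Otherwise write $e=kd+j$ with $0\le j<d$, and let
$$W'=\mathbb P_{\mathbb P^1}\big(\mathcal O(k+1)^{\oplus j}\oplus\mathcal O(k)^{\oplus(d-j)}\big),$$
with tautological class $H$ and fibre class $\Phi$. Then $H^d=e$, $h^0(H)=p$ and $K_{W'}\sim-dH+(e-2)\Phi$. Thus
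$$(1-u)H+uK_{W'}\equiv\lambda H+u(e-2)\Phi .$$
This class is nef if $\lambda\geq0$ and is not big if $\lambda<0$. Its volume is therefore $\psi_{d,p}(u)$.

The classes $H$, $\Phi$ and $H_0=H-k\Phi$ are base point free, and $H-K_{W'}\sim H+dH_0+(2-j)\Phi$. If $j\le2$, take $W=W'$.

If $j\geq3$, let $W$ be the blow-up of the base locus of $|H_0-\Phi|$, with exceptional divisor $E_0$, and pull back $H$. The centre is smooth, torus invariant and of codimension $j$. The blow-up adds an effective exceptional divisor to $(1-u)H+uK_{W'}$, so the volumes do not change. Moreover
$$L\sim H+(d-j+1)H_0+\Phi+(j-1)(H_0-\Phi-E_0)$$
is a sum of base point free classes. ∎

## 5. Proof of Theorem 1(a)

### 5.1. Choice of a model

Let $\pi:Y\to X$ be a resolution. Let $B_Y$ be the strict transform of $B$ plus all exceptional divisors with coefficient one. Since $(X,B)$ is lc, $K_Y+B_Y-\pi^*(K_X+B)$ is effective and exceptional. Pushing forward and pulling back gives the following.

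> $(*)$ Let $g$ be a nonzero rational function and $m>0$. If $\operatorname{div}g+m(K_Y+B_Y)$ is effective outside the $\pi$-exceptional divisors, then it is effective.

In particular $(Y,B_Y)$ has the same volume, geometric genus and canonical dimension as $(X,B)$. Its nonzero coefficients are still at least $c$.

Resolve the canonical map, take its Stein factorization, pass to smooth models, apply (T2), and blow up further. We may then assume the following.

1. There is a morphism $f:Y\to W$ with connected fibres onto a smooth projective $d$-fold, and $|K_Y+\lfloor B_Y\rfloor|=f^*|H|+Z_0$. Here $Z_0$ is the fixed part, and $H$ is big and base point free with $h^0(H)=p$. If $d=0$, then $W$ is a point and $H=0$.
2. Every $f$-exceptional divisor is $\pi$-exceptional.
3. The reduced divisor $\Gamma=\operatorname{Supp}(B_Y+Z_0)$ is snc.

Fix divisors $H$ and $K_W$, put $L=H-K_W$, and choose $K_Y=f^*H+Z_0-\lfloor B_Y\rfloor$. Define
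$$Z=K_Y+B_Y-f^*H,\qquad A=K_Y+\Gamma-f^*H.$$
Both are supported on $\Gamma$, the divisor $A$ is integral, and $0\le Z_0\le Z\le A$. We claim that
$$A^{(u)}\le Z\qquad\text{for }0<u\le c.\tag{6}$$

Let a component of $\Gamma$ have coefficient $a$ in $A$ and $b$ in $B_Y$. Its coefficient in $Z$ is $a-1+b\geq0$. This proves (6) along that component if $a=0$ or $a\ge2$. If $a=1$, then $b\ne0$, since otherwise the component would lie in neither $B_Y$ nor $Z_0$. So $b\ge c\ge u$, and (6) follows.

Let $F$ be the geometric generic fibre of $f$. We regard it as a complex variety through a field isomorphism $\overline{\mathbb C(W)}\cong\mathbb C$. The divisor $A|_F\sim K_F+\Gamma|_F$ is big, because $Z|_F$ is big and $A\geq Z$. Truncation commutes with restriction to $F$. So Proposition 4 gives
$$\operatorname{vol}(A^{(u)}|_F)\ge v_r(u).\tag{7}$$
If $d=0$, then (6) and (7) with $u=c$ finish the proof. From now on let $d\geq1$.

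### 5.2. Lifting sections

Fix an effective ample divisor $M$ on $W$ and a rational number $\varepsilon\in(0,1)$.

**Lemma 6.** *Let $u\in(0,c]$ be rational. For all sufficiently large and divisible $m$, there is a set $\mathcal G_{u,m}\subset\mathbb C(Y)$ of at least $(1-\varepsilon)v_r(u)m^r/r!$ functions, linearly independent over $\mathbb C(W)$, such that*
$$g\cdot H^0\big(W,m(H-uL-\varepsilon M)\big)\subset H^0\big(Y,m(K_Y+B_Y)\big)\quad\text{for all }g\in\mathcal G_{u,m}.$$

*Proof.* Put $\Delta_u=\Gamma-A+u^{-1}A^{(u)}$. By (4) we have $0\le\Delta_u\le\Gamma$, so $(Y,\Delta_u)$ is lc. Since $K_Y+\Gamma-A=f^*H$,
$$D_u:=A^{(u)}+uf^*L=u(K_Y-f^*K_W+\Delta_u).$$

Take $m_0$ sufficiently large and divisible. By (T1), $\mathcal E=f_*\mathcal O_Y(m_0D_u)$ is weakly positive. Its generic stalk is a $\mathbb C(W)$-subspace of $\mathbb C(Y)$. Let $I_j$ be the span of the products of $j$ elements of this subspace. By (7) and (T3) on $F$,
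$$\dim_{\mathbb C(W)}I_j\ge(1-\varepsilon)v_r(u)(jm_0)^r/r!\qquad\text{for }j\gg0.$$

Fix an integer $\alpha\ge1/\varepsilon$, and choose $\beta$ and $W^\circ$ as in (T1). By multiplying sections, we may replace $\beta$ by any multiple. Put $m=\alpha\beta m_0$.

The sections of $S^{\alpha\beta}\mathcal E\otimes\mathcal O(\beta M)$ over $W^\circ$ map to rational functions that span $I_{\alpha\beta}$ over $\mathbb C(W)$. Choose a basis $\mathcal G_{u,m}$ among these functions. Since $\beta\le\varepsilon m$, each $g\in\mathcal G_{u,m}$ satisfies
$$\operatorname{div}g+m(D_u+\varepsilon f^*M)\ge0\quad\text{on }f^{-1}(W^\circ).$$

For $0\neq h\in H^0(W,m(H-uL-\varepsilon M))$, it follows that
$$\operatorname{div}(gh)+m(f^*H+A^{(u)})\ge0\quad\text{on }f^{-1}(W^\circ).$$
By (6), $f^*H+A^{(u)}\le K_Y+B_Y$. Every prime divisor disjoint from $f^{-1}(W^\circ)$ is $f$-exceptional, and hence $\pi$-exceptional. So $(*)$ gives $gh\in H^0(m(K_Y+B_Y))$. ∎

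### 5.3. Counting

Choose rational numbers $0=u_0<u_1<\dots<u_k\le c$. For $m$ sufficiently large and divisible, put
$$\ell_i=\lfloor(1-\varepsilon)v_r(u_i)m^r/r!\rfloor,$$
so that $0=\ell_0\le\ell_1\le\dots\le\ell_k$.

The set $\mathcal G_{u_i,m}$ is linearly independent over $\mathbb C(W)$ and has at least $\ell_i$ elements. So we can successively choose $g_1,\dots,g_{\ell_k}$, linearly independent over $\mathbb C(W)$, with $g_j\in\mathcal G_{u_i,m}$ whenever $\ell_{i-1}<j\le\ell_i$. The subspaces attached to the $g_j$ by Lemma 6 then form a direct sum. Therefore
$$h^0(m(K_Y+B_Y))\ge\sum_{i=1}^k(\ell_i-\ell_{i-1})\,h^0\big(W,m(H-u_iL-\varepsilon M)\big).$$

Divide by $m^n/n!$, let $m\to\infty$, and then let $\varepsilon\to0$. Continuity of the volume and Proposition 5 give
$$\operatorname{vol}(K_X+B)\ge\binom nd\sum_{i=1}^k\big(v_r(u_i)-v_r(u_{i-1})\big)\,\psi_{d,p}(u_i).$$
As the mesh tends to zero and $u_k\to c$, the right side tends to $V(n,d,p,c)$. ∎

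## 6. Examples: proof of Theorem 1(b) and (c)

### 6.1. Families of Sylvester hypersurfaces

Take $(W,H)$ from the equality case of Proposition 5, with $L=H-K_W$. If $d=0$, take $W$ to be a point. Since $W$ is toric, counting lattice points gives
$$h^0(W,mH-jL)=\psi_{d,p}(j/m)\,\frac{m^d}{d!}+O(m^{d-1}),\tag{8}$$
uniformly for $0\le j\le m$.

Put $N=N_r$ and $q_i=N/s_i$ for $0\le i\le r$. Then
$$\sum_{i=0}^r q_i=N-1,\qquad\gcd(q_0,\dots,q_r)=1,\qquad q_1\cdots q_r=2N^{r-1}.$$
Since $L$ is base point free, we can choose $0\neq\theta\in H^0(W,NL)$ with smooth zero divisor.

Consider the $\mathbb P(1,q_0,\dots,q_r)$-bundle over $W$ that compactifies the total space of $\bigoplus\mathcal O_W(q_iL)$, with fibre coordinates $w,x_0,\dots,x_r$. Let $f:X\to W$ be the hypersurface
$$x_0^{s_0}+\dots+x_r^{s_r}=\theta w^N .$$
Let $S=\{w=0\}\subset X$, which is a prime divisor.

By the Jacobian criterion, the punctured relative affine cones over $X$ and $S$ are smooth. The $\mathbb G_m$-action on the cone over $X$ has finite stabilizers. It is free outside $\{w=x_0\cdots x_r=0\}$, which has codimension two. So $(X,S)$ is locally the quotient of a smooth variety with a smooth divisor by a finite cyclic group acting freely in codimension one. Hence $(X,cS)$ is lc, and it is klt for $c<1$.

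On $X\setminus S$, adjunction identifies the canonical class with the pull-back of $K_W-\sum q_iL+NL=H$. A general fibre of $f$ has trivial canonical class, because $N=1+\sum q_i$, and $S$ is ample on it. Hence $K_X\sim f^*H$.

Let $\alpha=(\alpha_0,\dots,\alpha_r)$ range over the nonnegative integer vectors with $\alpha_0\le1$, and put $|\alpha|=\sum q_i\alpha_i$. Since $s_0=2$, every section of $mf^*H$ on $X\setminus S$ is uniquely a finite sum
$$\sum_\alpha g_\alpha\,\frac{x^\alpha}{w^{|\alpha|}},\qquad g_\alpha\in H^0(W,mH-|\alpha|L).\tag{9}$$
The monomials $x^\alpha$ are linearly independent modulo $\sum x_i^{s_i}$. So the pole order of (9) along $S$ is $\max\{|\alpha|:g_\alpha\ne0\}$. Thus
$$h^0(m(K_X+cS))=\sum_{|\alpha|\le cm}h^0(W,mH-|\alpha|L).\tag{10}$$

For $m=1$ only $\alpha=0$ contributes. So $(X,cS)$ has geometric genus $p$ and canonical dimension $d$.

The number of $\alpha$ with $|\alpha|\le um$ is asymptotic to
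$$\frac{2(um)^r}{r!\,q_1\cdots q_r}=N^{1-r}u^r\,\frac{m^r}{r!}.$$
Together with (8) and (10), this gives
$$\operatorname{vol}(K_X+cS)=N^{1-r}\binom nd\int_0^c\psi_{d,p}(u)\,d(u^r).$$
This proves (c). For $r=1$ the volume equals $V(n,d,p,c)$.

### 6.2. The case $r=2$

Now $(q_0,q_1,q_2)=(21,14,6)$. The singular locus of $X$ consists of the three disjoint sections $\{w=x_i=0\}$ of $f$. Along them, $X$ is locally the product of a smooth variety and a Du Val point of type $\mathsf A_1$, $\mathsf A_2$ or $\mathsf A_6$, respectively.

Take the crepant resolution of these singularities. The reduced preimage of $S$ is an snc divisor. Next, blow up the intersection of the strict transform of $S$ with the adjacent component of the $\mathsf A_6$-chain.

Call the result $\sigma:Y\to X$. Let $E$ be the last exceptional divisor, and let $G$ be the sum of all the other components of $\sigma^{-1}(S)$. Then $(Y,G)$ is snc and
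$$K_Y+cG\sim\sigma^*f^*H+E+cG .$$
The right side is at least $\sigma^*(f^*H+\delta S)$ for small $\delta>0$, so it is big. Every section of its $m$-th multiple has the form (9), with pole order at most $cm$ along $S$ and at most $m$ along $E$. In particular $(Y,cG)$ has geometric genus $p$ and canonical dimension $d$.

We compute the pole order along $E$, working over the generic point of $W$. Near the $\mathsf A_6$-point, $X$ is the quotient of the slice $x_0=x_1$ by $\mathbb Z/7$. On this slice, $x_2$ and $w$ are local coordinates at the point $x_0=x_1=-1$, $x_2=w=0$. The group acts on them with weights $(6,1)$.

The divisor $S$ and the adjacent component of the chain give the monomial valuations with values $(0,1)$ and $(\frac17,\frac67)$ on $(x_2,w)$. So $\operatorname{ord}_E$ is the monomial valuation with values $(\frac17,\frac{13}7)$. The function $x^\alpha/w^{|\alpha|}$ is a unit times $x_2^{\alpha_2}w^{-|\alpha|}$. Its pole order along $E$ is therefore
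$$\|\alpha\|:=\tfrac17(13|\alpha|-\alpha_2)=39\alpha_0+26\alpha_1+11\alpha_2 .$$
Since $\alpha_0\le1$, different $\alpha$ give different Laurent monomials in $x_2,w$. So no cancellation occurs in (9), and
$$h^0(m(K_Y+cG))\le\sum_{|\alpha|\le cm,\ \|\alpha\|\le m}h^0(W,mH-|\alpha|L).\tag{11}$$

Consider the polygon
$$\{(y,z)\in\mathbb R_{\ge0}^2:\ 14y+6z\le u,\ \ 26y+11z\le1\}.$$
For $u\le\frac7{13}$ it is a triangle of area $u^2/168$. For $\frac7{13}\le u\le\frac6{11}$, the second inequality removes from this triangle a smaller one, with base $\frac u{14}-\frac1{26}$ and height $13u-7$. For $u\ge\frac6{11}$ the polygon is a triangle of area $1/572$. In all cases its area is $v_2(u)/4$.

There are two choices of $\alpha_0$. So the number of $\alpha$ with $|\alpha|\le um$ and $\|\alpha\|\le m$ is asymptotic to $v_2(u)m^2/2$. By (8) and (11),
$$\operatorname{vol}(K_Y+cG)\le V(n,d,p,c).$$
Part (a) forces equality.

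### 6.3. Removing the boundary when $c=1$

For $r=1$, write $(Y,G)=(X,S)$. For $r\le2$ and $0<t<1$, we have shown that $(Y,tG)$ is a klt pair of volume $V(n,d,p,t)$. This proves (b) for $c<1$.

If $r=2$, then $v_2$ is constant near $1$. If $r=1$, then $d\geq1$ and $\psi_{d,p}$ vanishes near $1$. So in both cases $V(n,d,p,t)$ is constant on an interval $[t_0,1]$ with $0<t_0<1$.

Choose a rational $t\in(t_0,1)$. By (T6), every component of $G$ lies in the stable base locus of $K_Y+tG$. Hence the map to the lc model $\bar Y$ of $(Y,tG)$ contracts $G$. So $\bar Y$ is klt, $K_{\bar Y}$ is ample, and
$$H^0(\bar Y,mK_{\bar Y})=H^0(Y,m(K_Y+tG))\quad\text{for all }m\geq0.$$
Thus $\bar Y$ has geometric genus $p$, canonical dimension $d$ and volume $V(n,d,p,1)$. ∎

## 7. Proof of Theorem 2

For $u\le\frac6{11}$ we have $v_2'(u)=\frac u{21}-\frac{26}7(u-\frac7{13})_+$. Hence
$$V(3,1,p,c)=3\int_0^b\big(p-1-(p+1)u\big)\Big(\frac u{21}-\frac{26}7\big(u-\tfrac7{13}\big)_+\Big)\,du .$$
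Integration gives the expression in Theorem 2. By Theorem 1(b), this value is attained with coefficients in $\mathcal C$.

Since $p\geq2$, the canonical dimension is $1$, $2$ or $3$. It remains to show that the last two cases give strictly larger volume. From $\psi_{1,p}\le p-1$ and $v_2(c)\le c^2/42$ we get
$$V(3,1,p,c)\le\frac{(p-1)c^2}{14}.$$

If $d=2$, then $p\geq3$ and $\psi_{2,p}(u)\ge(p-2)(1-4u)_+^2$. The last function is nonincreasing, so
$$V(3,2,p,c)\ge3c(p-2)\int_0^1(1-4u)_+^2\,du=\frac{c(p-2)}4\ge\frac{c(p-1)}8 .$$
If $d=3$, then $p\geq4$ and the volume is at least $p-3\ge(p-1)/3$. Both bounds exceed $(p-1)c^2/14$. ∎

## 8. Proof of Theorem 3

Let $(X_i,D_i)$ be the components of the normalization of $X$, with their conductor divisors. They are lc pairs with $D_i$ reduced and $K_{X_i}+D_i$ ample. As in [Liu, §8.2],
$$K_X^2=\sum(K_{X_i}+D_i)^2,\qquad p_g(X)\le\sum p_g(X_i,D_i).$$
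A component of geometric genus $p\ge2$ has volume at least $(p-1)^2/(p+1)\ge p/6$, by (1). If $X$ is not normal, then every $D_i$ is nonzero, because $X$ is connected. So it suffices to prove the following claim.

*Let $(X',D)$ be a projective lc surface with $D\ne0$ reduced, $K_{X'}+D$ ample and $p_g(X',D)=1$. Then $(K_{X'}+D)^2\ge1/42$.*

Use the notation $\pi,Y,\Gamma,A,Z$ of §5.1, with $d=0$ and $c=1$. The divisor $Z'=\pi_*Z$ is the unique member of $|K_{X'}+D|$, and $0\le\pi^*Z'\le Z\le A$. If $Z'$ contains a component $C$ of $D$, then (T4) and (T5) give
$$(K_{X'}+D)^2\ge(K_{X'}+D)\cdot C\ge\tfrac1{42}.$$

Otherwise let $C\subset Y$ be the strict transform of a component of $D$. It is a component of $\Gamma$ but not of $A$. Let $\phi:Y\to\bar Y$ be the lc model of $(Y,\Gamma)$, and put $\bar A=\phi_*A$.

The divisor $\phi^*\bar A$ is the positive part of the Zariski decomposition of $A$, so it is the largest nef divisor bounded above by $A$. Hence $0\le\pi^*Z'\le\phi^*\bar A\le A$. Since $C$ is not a component of $A$,
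$$\phi^*\bar A\cdot C\ge\pi^*Z'\cdot C>0 .$$
Thus $\phi(C)$ is a component of $\phi_*\Gamma$ that meets some component $C'\neq\phi(C)$ of $\bar A$. By (T4), the different on $C'$ has a coefficient equal to one. So (T5) gives $\operatorname{vol}(A)\ge\bar A\cdot C'\ge1/6$. By (4) and (6) we have $Z\ge A/2$, and hence $(K_{X'}+D)^2\ge1/24$. This proves the claim.

For optimality, take
$$X=\{w_1w_2=0,\ \ x_0^2+x_1^3+x_2^7=w_1^{42}+w_2^{42}\}\subset\mathbb P(1,1,21,14,6).$$
Its punctured affine cone has normal crossings, and $\mathbb G_m$ acts on it freely in codimension one. So $X$ is semi-log canonical, with $\omega_X=\mathcal O_X(44-43)=\mathcal O_X(1)$. Therefore $p_g(X)=2$ and $K_X^2=\frac{2\cdot42}{21\cdot14\cdot6}=\frac1{21}$. ∎
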